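\documentclass[prd,nofootinbib,english,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\begin{document}

\title{Black Holes and Traversable Wormholes in Newer GR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stationary, spherically symmetric vacuum solutions in Type 1 and Type 2 Newer General Relativity, two one-parameter theories quadratic in the non-metricity. Decay of the non-metricity at infinity selects a class of connections that the earlier analysis of these theories does not cover. For this class, the Type 1 equations split into two branches. We solve the first by quadratures for every value of the coupling. It contains the Schwarzschild and Fisher metrics, as well as traversable wormholes with one slowly decaying end, for which we find the exact range of couplings and examples in closed form. On the second branch, we prove that asymptotically flat black holes with a regular connection at the horizon exist for all sufficiently small couplings, although the Schwarzschild metric admits no such connection. For positive coupling, the black hole is analytic across the horizon and deviates from the Schwarzschild metric at the order of the square root of the coupling. We compute this deviation, the masses, the shadow and the light deflection. The Type 2 theory has no asymptotically flat wormhole, and its only regular asymptotically flat black hole has the Schwarzschild metric.
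\end{abstract}
\maketitle

\section{Introduction}

General Relativity (GR) can be formulated with a flat, torsion-free connection whose non-metricity carries the gravitational field \cite{NY}. This formulation is known as the Symmetric Teleparallel Equivalent of GR (STEGR). If the five quadratic terms in its Lagrangian are given arbitrary coefficients, one obtains Newer GR \cite{BHK}. Two one-parameter subfamilies, called Type 1 and Type 2 in \cite{HK}, have the post-Newtonian parameters of GR \cite{FH}. Compact objects are therefore a natural place to look for differences.

Spherical solutions of quadratic non-metricity theories were first obtained for particular connections and couplings \cite{AKS,ASKS}. The stationary, spherically symmetric connections were later classified in \cite{DFHK}, and their coincident gauge was found in \cite{BJ}. Hohmann and Karanasou \cite{HK} derived the spherical equations of the Type 1 and Type 2 theories and found two families of vacuum solutions. One is massless and exists at a single value of the coupling, and the other is not asymptotically flat. They left open how to solve the equations in general and whether black holes or wormholes occur. Subsequent work has dealt with the constraints \cite{FGG} and the cosmology \cite{HK2} of Newer GR, and to our knowledge these questions have remained open. The torsional analogue, New GR, is better understood. Its static solutions are known in elementary functions \cite{GSV}, and the divergence of the torsion at their horizons has been identified as an obstacle to a black hole interpretation \cite{LCH}.

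In this work, we show that the Type 1 theory has both wormholes and black holes in vacuum. We first observe that a geometry with decaying non-metricity lies outside the parametrization of \cite{HK}. For the relevant class of connections, we solve the equations for every coupling when the connection is invariant under time reversal. This gives wormholes, but no regular horizon. We then drop the time reversal invariance and prove the existence of black holes for small couplings, with the connection as well as the metric regular at the horizon. The Type 2 theory is simpler, because it is equivalent to GR with a scalar field \cite{BM}, and we use this known equivalence to answer the same questions there.

Section \ref{sec:conn} determines the admissible connections, and Section \ref{sec:ngr} gives the field equations. The solutions and their properties are derived in Section \ref{sec:sol}. Section \ref{sec:concl} contains our conclusions. Two calculations are placed in appendices \ref{app:L} and \ref{app:hor}.

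We use the signature $(-,+,+,+)$ and mark Levi-Civita quantities with a ring. The symbol $\simeq$ means equality up to a total derivative. Fields are smooth unless stated otherwise.

\section{Symmetric teleparallel connection}
\label{sec:conn}

The fields are a metric and a connection with vanishing curvature and torsion. We write $Q_{\rho\mu\nu}=\nabla_\rho g_{\mu\nu}$, $Q_\mu=Q_{\mu\nu}{}^{\nu}$ and $\bar Q_\mu=Q^\nu{}_{\nu\mu}$. Both fields are assumed to be invariant under time translations and rotations. Outside horizons, the metric is
\begin{equation}\label{metric}
ds^2=-F(x)\,dt^2+\frac{dx^2}{F(x)}+r^2(x)\,d\Omega^2\,,
\end{equation}
and a prime denotes $d/dx$. The functions $A,B$ of \cite{HK} are given by $F=A^2$ and $dx=AB\,dr$.

This region is simply connected, so the coordinate functions $\xi^\mu$ of the coincident gauge exist on all of it and are unique up to an affine map. Every symmetry thus acts on them affinely; see \cite{GBK} for this point of view in cosmology. The compact group $SO(3)$ fixes a point, and its only non-trivial real four-dimensional representation is the sum of a scalar and a vector. Hence we may take
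\begin{equation}
\xi^\mu=(\tau,\ \rho\sin\vartheta\cos\varphi,\ \rho\sin\vartheta\sin\varphi,\ \rho\cos\vartheta)\,,
\end{equation}
where $\tau$ and $\rho>0$ depend on $t$ and $x$. An affine vector field that commutes with the rotations has the form
\begin{equation}
\partial_t=(m\tau+c)\,\partial_\tau+l\rho\,\partial_\rho
\end{equation}
with constants $l,m,c$. It follows that $\rho=e^{lt}\rho_0(x)$. If $m\neq0$ or $c=0$, we can arrange $\tau=e^{mt}\tau_0(x)$, which is the parametrization of \cite{HK}. If $m=0$ and $c\neq0$, we obtain instead $\tau=t+T(x)$ after a rescaling. This case belongs to the second set of \cite{DFHK}, but the parametrization of \cite{HK} reaches it only as a limit.

We call an end $x\to\pm\infty$ \emph{asymptotically flat} if $r\to\infty$, $F$ tends to a positive constant, $Fr'^2\to1$, and the non-metricity tends to zero in the static orthonormal frame. Since
\begin{equation}
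Q_{t\vartheta}{}^{\vartheta}=-2l\,,\qquad Q_t=-2(m+3l)\,,
\end{equation}
such an end requires $l=m=0$, and then $c\neq0$. A corresponding restriction in the Minkowski limit was noted in \cite{BJ}. The values $l=m=0$ are excluded by the non-degeneracy condition $mf_1-lf_2\neq0$ of \cite{HK}, so none of the connections used there has decaying non-metricity.

From now on we therefore take $\tau=t+T(x)$ and $\rho=\rho(x)$, and we orient $x$ so that $\rho'>0$. We define
\begin{equation}\label{defs}
q=\frac{\rho'}{\rho}\,,\qquad v=FT'\,,\qquad P=Fr^2\,,\qquad n=Pq^2\,,\qquad K=\frac{1-v^2}{n}\,.
\end{equation}
In the coincident gauge the metric becomes
\begin{equation}\label{cg}
ds^2=-F\,d\tau^2+\frac{2v}{q\rho}\,d\tau\,d\rho+r^2\left(K\frac{d\rho^2}{\rho^2}+d\Omega^2\right).
\end{equation}
This form remains valid at a zero of $F$, provided that $K$ is finite and $q,r$ are finite and positive.

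\section{Newer General Relativity}
\label{sec:ngr}

Up to a boundary term and an overall factor, the Lagrangians of the Type 1 and Type 2 theories are
\begin{equation}
\mathcal L_1=\mathring R+\alpha W\,,\quad W=\bar Q_\mu\bar Q^\mu-Q^{\mu\nu\rho}Q_{\rho\mu\nu}\,,\qquad\qquad
\mathcal L_2=\mathring R+\beta\,Q_\mu Q^\mu\,.
\end{equation}
In the notation of \cite{HK}, $\alpha=c_4=(1-2V)/4$ and $\beta=c_3-1/4$. We exclude STEGR by assuming $\alpha\neq0$ and $\beta\neq0$. By diffeomorphism invariance, the connection equation follows from the metric equation, so it suffices to vary the metric in the coincident gauge.

We start with the Type 1 theory. The ansatz (\ref{cg}) may be inserted into the action, because the rotation group is compact \cite{Palais} and the Lagrangian has no explicit dependence on $\tau$. As shown in appendix \ref{app:L}, the action is then proportional to $\int L\,dx$ with
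\begin{align}
L&=1+Fr'^2+rr'F'+\alpha\left[P(2q'+q^2)-\frac{4r'}{rq}-K\mathcal D\right],\label{L}\\
\mathcal D&=P(q'+2q^2)+2qr^2F'-1\,.
\end{align}
Let $\mathcal E_f=\partial L/\partial f-(\partial L/\partial f')'$ and $\mathcal H=\sum_f f'\,\partial L/\partial f'-L$, where $f$ runs over $F,r,q,v$. These four functions have to be varied at fixed $\rho$, with $dx=d\ln\rho/q$. The variations of $F,r,v$ give $\mathcal E_F=\mathcal E_r=\mathcal E_v=0$, and the variation of $q$ gives $\mathcal H+q\mathcal E_q=0$. Differentiating the last equation and using the identity
\begin{equation}\label{Hid}
\mathcal H'=-\sum_f f'\mathcal E_f\,,
\end{equation}
we find $\mathcal E_q'=0$. The field equations are thus equivalent to
\begin{equation}\label{eom}
\mathcal E_F=\mathcal E_r=0\,,\qquad v\mathcal D=0\,,\qquad \mathcal E_q=\alpha C\,,\qquad \mathcal H=-\alpha Cq\,,
\end{equation}
with an integration constant $C$. We call $v=0$ the \emph{static branch} and $v\neq0$ the \emph{tilted branch}.

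On the static branch $K=1/n$. We introduce
\begin{equation}
F=e^{2\psi}\,,\qquad S=e^{\psi}r\,,\qquad e^\chi=Sq\,,\qquad w=\cosh\chi-S'\,,
\end{equation}
and obtain
\begin{equation}\label{Lstatic}
L\simeq1+S'^2-S^2\psi'^2+4\alpha\left(\sinh^2\chi-2S'\cosh\chi\right).
\end{equation}
The variable $\psi$ is cyclic, which provides a second constant $M$. The equations become
\begin{subequations}\label{static}
\begin{align}
S^2\psi'&=M\,,\label{sa}\\
8w\sinh\chi&=Ce^\chi/S\,,\label{sb}\\
S'^2&=1+M^2/S^2+4\alpha\sinh^2\chi-\alpha Ce^\chi/S\,,\label{sc}\\
(S'-4\alpha\cosh\chi)'&=-M^2/S^3+4\alpha w\sinh\chi/S\,.\label{sd}
\end{align}
\end{subequations}
By (\ref{Hid}), the last one follows from the others wherever $S'\neq0$.

On the tilted branch, we use $K$ instead of $v$ as an independent variable. The Lagrangian (\ref{L}) is invariant under $F\to\lambda^2F$, $r\to r/\lambda$, and the Noether identity reads $2F\mathcal E_F-r\mathcal E_r=(r^2F'-4\alpha v^2/q)'$. We obtain the first-order equations
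\begin{subequations}\label{tilted}
\begin{align}
\tfrac12r^2F'-2\alpha v^2/q&=M\,,\label{ta}\\
Fr'^2+rr'F'&=1+\alpha\left[n+K(1-2n)-Cq\right],\label{tb}\\
P(q'+2q^2)+2qr^2F'&=1\,,\label{tc}\\
[(K-2)P]'-2K(r^2F'+2Pq)+2Pq+\frac{4r'}{rq^2}&=C\,.\label{td}
\end{align}
\end{subequations}
Conversely, (\ref{tilted}) and (\ref{Hid}) imply $2F\mathcal E_F-r\mathcal E_r=0$ and $F'\mathcal E_F+r'\mathcal E_r=0$. The determinant of this pair is $P'/r$. Hence (\ref{tilted}) is equivalent to the field equations wherever $P'\neq0$.

For the Type 2 theory, we recall the scalar field description of \cite{BM}. We have $Q_\mu=2\partial_\mu\phi$, where $e^\phi$ is the value of $\sqrt{-g}$ in the coincident gauge. The metric equation is
\begin{equation}\label{eom2}
\mathring G_{\mu\nu}+4\beta\left[\partial_\mu\phi\,\partial_\nu\phi-\tfrac12g_{\mu\nu}(\partial\phi)^2+g_{\mu\nu}\mathring\Box\phi\right]=0\,,
\end{equation}
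and its divergence gives $\mathring\Box\phi=\Lambda e^{-\phi}$ with a constant $\Lambda$. The definition of $\phi$, this scalar equation and the radial null component of (\ref{eom2}) read
\begin{equation}\label{type2}
(\rho^3)'=3r^2e^{-\phi}\,,\qquad (P\phi')'=\Lambda r^2e^{-\phi}\,,\qquad r''=2\beta r\phi'^2\,.
\end{equation}

\section{Solutions and their properties}
\label{sec:sol}

We derive the solutions in \ref{sub:der}. We then discuss wormholes in \ref{sub:worm}, the fall-off and the masses in \ref{sub:mass}, horizons in \ref{sub:hor}, singularities in \ref{sub:sing} and the propagation of light in \ref{sub:light}.

\subsection{Derivation of solutions}
\label{sub:der}

Solutions I--III form the general local solution of the static branch of the Type 1 theory. Solution IV consists of the black holes on the tilted branch, and Solution V belongs to the Type 2 theory.

\subsubsection{Solutions I and II (in Type 1 Newer GR)}

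Let $C=0$. By (\ref{sb}), either $\chi=0$ or $S'=\cosh\chi$ at each point, and in both cases $S'\neq0$.

If $\chi$ vanishes identically, then $S^2=x^2-M^2$ after a shift of $x$. This is Solution I, the Schwarzschild metric with $\rho$ an isotropic radius. It solves the equations for every $\alpha$. More generally, the $\alpha$ term of (\ref{Lstatic}) is a total derivative up to terms of order $\chi^2$. Every static spherical star of GR is therefore a solution of the Type 1 theory with minimally coupled matter, if isotropic coordinates are taken as the coincident gauge.

Where $\chi\neq0$, equation (\ref{sc}) gives
\begin{equation}
(1-4\alpha)\sinh^2\chi=M^2/S^2\,.
\end{equation}
This is impossible for $\alpha>1/4$. For $\alpha<1/4$ it requires $M\neq0$ and prevents $\chi$ from reaching zero at finite $S$. Integration gives Solution II,
\begin{equation}\label{fisher}
F=\left(\frac{x-x_0}{x+x_0}\right)^{\sqrt{1-4\alpha}},\qquad r^2=\frac{x^2-x_0^2}{F}\,,\qquad \rho=x\pm x_0\,,\qquad x_0=\frac{M}{\sqrt{1-4\alpha}}\,.
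\end{equation}
For $\alpha>0$ this is the Fisher--Janis--Newman--Winicour metric \cite{Fisher,JNW}, and for $\alpha<0$ it is its phantom counterpart \cite{Bronnikov}. Here it is a vacuum solution, and its exponent is fixed by the coupling.

For $\alpha=1/4$ we find $M=0$, and with $F=1$ any function $r(x)$ with $r'\geq1$ is allowed. These are the metrics of the first family of \cite{HK}. Their free function arises from the vanishing of the factor $1-4\alpha=2V$.

\subsubsection{Solution III (in Type 1 Newer GR)}

Let $C\neq0$. Then $w$ and $\chi$ have no zeros, and (\ref{sb}) determines $S$. Substitution into (\ref{sc}) gives a quadratic equation for $w$,
\begin{equation}\label{curve}
\left[1-\frac{16M^2}{C^2}\left(1-e^{-2\chi}\right)^2\right]w^2-2(\cosh\chi-4\alpha\sinh\chi)\,w+(1-4\alpha)\sinh^2\chi=0\,.
\end{equation}
The general solution with $S'\neq0$ is obtained by integrating along this curve,
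\begin{equation}\label{quad}
S=\frac{Ce^\chi}{8w\sinh\chi}\,,\qquad x=\int\frac{dS}{\cosh\chi-w}\,,\qquad \psi=M\int\frac{dx}{S^2}\,,\qquad \ln\rho=\int\frac{e^\chi}{S}\,dx\,.
\end{equation}
If instead $S$ is constant on an interval, then so is $\chi$ by (\ref{sb}). The equations reduce to $2\alpha(1-e^{-2\chi})=1$ and $M^2=2\alpha S^2\sinh2\chi$, with $\psi$ linear in $x$. This exceptional solution exists for $\alpha<0$ and for $\alpha>1/2$.

\subsubsection{Solution IV (in Type 1 Newer GR)}

We call a future Killing horizon \emph{regular} if, in ingoing coordinates, the metric extends to it with two continuous derivatives and the connection extends continuously. We will prove the following statements, for every $M>0$ and with $j=\alpha C/M$.
\begin{enumerate}
\item[(a)] \emph{For every sufficiently small $\alpha>0$, there is an asymptotically flat vacuum black hole whose metric and connection are analytic across a non-degenerate future horizon. It has}
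\begin{equation}\label{jalpha}
j=\sqrt{20\alpha/3}+O(\alpha)\,.
\end{equation}
\item[(b)] \emph{There are constants $j_0,N_0>0$ such that, for $\alpha<0$ and $-j_0<j\leq-N_0|\alpha|$, there is an asymptotically flat vacuum black hole with a regular non-degenerate future horizon.}
\end{enumerate}

\underline{Dynamical system}: Let a dot denote $d/d\ln\rho$, and define
\begin{equation}
\mu=Mq\,,\qquad k=\alpha K\,,\qquad u=\alpha v^2=\alpha-nk\,,\qquad b=\tfrac12qr^2F'\,,\qquad p=\frac{r'}{rq}\,,\qquad a=b+np=\tfrac12qP'\,.
\end{equation}
Equations (\ref{ta}) and (\ref{tb}) become algebraic,
\begin{equation}\label{alg}
b=\mu+2u\,,\qquad np^2+2bp=1+\alpha n+k(1-2n)-j\mu\,.
\end{equation}
We select the root with $a>0$. It is analytic in all variables, also at $n=0$. The definition of $n$ and equations (\ref{tc}), (\ref{td}) give
\begin{subequations}\label{dyn}
\begin{align}
\dot n&=2(1-2n-3b+np)\,,\\
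n\dot\mu&=\mu(1-2n-4b)\,,\\
n\dot k&=j\mu+2k(b+2n-np)+2\alpha(2b+2np-2p-n)\,.\label{dynk}
\end{align}
\end{subequations}
Conversely, given an orbit, we set $q=\mu/M$, $dx=d\ln\rho/q$, $\ln r=\int p\,d\ln\rho$ and $F=n/(rq)^2$. The first two equations of (\ref{dyn}) then give $qr^2F'/2=b$, so (\ref{tilted}) holds. Since $P'>0$, we obtain a solution of the field equations wherever $u/\alpha>0$.

The system is analytic in the parameters $\alpha$ and $j$. At $\alpha=j=0$ it has an orbit with $k=0$, which we call the reference orbit. In units $2M=1$ it is given by
\begin{equation}\label{ref}
r=x\,,\qquad F=1-\frac1r\,,\qquad \rho^2=\sigma\equiv r^2+r+1\,,\qquad q=\frac{2r+1}{2\sigma}\,.
\end{equation}
Indeed, (\ref{tc}) reduces to $r(r-1)/\sigma+(2r+1)/\sigma=1$. This orbit runs from $(n,\mu)=(0,1/4)$ to $(1,0)$, with $n,\mu,a>0$ for $r>1$. We will deform it by matching its two ends.

\underline{Infinity}: For $n>0$ we may use $u$ in place of $k$. From (\ref{alg}) and (\ref{dyn}) we find
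\begin{align}
a^2&=b^2+n+\alpha(1-n)^2+u(2n-1)-jn\mu\,,\label{a2}\\
n\dot u&=2u(1-2b)-2\alpha(1-n)(1+n-2a)-jn\mu\,,\label{dynu}
\end{align}
and $\dot n=2(1-2n-4b+a)$. The point $(n,\mu,u)=(1,0,0)$ is an equilibrium for all $\alpha,j$. The linearization there is
\begin{equation}
\dot n=-3(n-1)-(8+j)\mu-15u\,,\qquad\dot\mu=-\mu\,,\qquad\dot u=2u-j\mu\,,
\end{equation}
with eigenvalues $-3,-1,2$. A hyperbolic equilibrium of a smooth vector field has local stable and unstable manifolds, which are tangent to the corresponding eigenspaces and depend smoothly on parameters \cite{Irwin}. Here the stable manifold is a graph
\begin{equation}\label{U}
u=U(n,\mu;\alpha,j)=\tfrac13j\mu+O\big(\mu^2+(n-1)^2\big)\,.
\end{equation}
At $\alpha=j=0$ the plane $u=0$ is invariant, so $U$ vanishes identically there.

On this manifold and close to the equilibrium, the ratio $\varrho=|n-1|/\mu$ obeys $\dot\varrho\leq-\varrho+N$ with a constant $N$. For the orbits near the reference orbit we therefore have, uniformly in the parameters,
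\begin{equation}\label{decay}
n-1=O(\mu)\,,\qquad u=\tfrac13j\mu+O(\mu^2)\,.
\end{equation}

\underline{Horizon}: A solution that is differentiable at $n=0$ must make the right-hand sides of the last two equations of (\ref{dyn}) vanish there. This fixes the horizon values
\begin{equation}\label{hv}
b_0=\frac14\,,\qquad \mu_0=\frac14-2\alpha\,,\qquad k_0=\frac{14\alpha-2(1+8\alpha)j\mu_0}{1-16\alpha}\,,\qquad p_0=2(1+k_0-j\mu_0)\,.
\end{equation}
Since $\dot n=1/2$ at this point, $F$ has a simple zero and $n$ can serve as the independent variable. Let $\kappa$ be the value of $dk/dn$ at $n=0$. In appendix \ref{app:hor} we show that an analytic solution requires one further condition,
\begin{equation}\label{res}
5j^2=\alpha\left[\frac{100}{3}+O(\alpha,j,\kappa)\right].
\end{equation}
By the implicit function theorem, it determines an analytic function
\begin{equation}\label{alphaj}
\alpha(j,\kappa)=\tfrac{3}{20}j^2\left[1+O(j,\kappa)\right].
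\end{equation}
We also show there that, with this value of $\alpha$, a solution exists for all small $j,\kappa$ and is analytic in $(n,j,\kappa)$. It equals the reference orbit at $j=\kappa=0$.

\underline{Matching}: We follow this solution from the horizon over a fixed interval of $\ln\rho$, long enough for the reference orbit to enter the domain of (\ref{U}). Let $\Psi(j,\kappa)$ be the value of $u-U$ at the end of the interval. This function is smooth and $\Psi(0,0)=0$.

For $j=0$ we have $\alpha=0$ and $U=0$, and (\ref{dynk}) is homogeneous in $k$. Along the reference orbit, $\partial k/\partial\kappa$ therefore solves a linear homogeneous first-order equation. It equals $n+O(n^2)$ near the horizon, so it has no zero for $n>0$. Thus $\partial\Psi/\partial\kappa=-n\,\partial k/\partial\kappa\neq0$ at the origin.

The equation $\Psi=0$ then has a smooth solution $\kappa(j)$ with $\kappa(0)=0$. The corresponding orbits join an analytic horizon to the equilibrium at infinity, and they have $n,\mu,a>0$ in between. By (\ref{alphaj}), $\alpha=\frac3{20}j^2+O(j^3)$. This can be inverted for small $j>0$, which gives (\ref{jalpha}).

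\underline{Negative coupling}: For statement (b), we multiply the vector field (\ref{dyn}) by $n$. The horizon point $(0,\mu_0,k_0)$ becomes an equilibrium. Its linearization is triangular in $(n,\mu,k)$, with eigenvalues
\begin{equation}
\tfrac12\,,\qquad-1+8\alpha\,,\qquad\tfrac12-8\alpha\,.
\end{equation}
Its unstable manifold is a graph over $(n,k)$, and at $\alpha=j=0$ it contains the reference orbit. We label the nearby orbits in it by the value of $k$ at a fixed small $n>0$. The matching argument applies with this label in place of $\kappa$, and yields a connecting orbit for all small $\alpha$ and $j$.

For $\alpha<0$, the flow in the unstable manifold is a node whose fast orbits lie in the invariant plane $n=0$. Our orbit therefore leaves along the slow eigendirection, which is transverse to this plane. Hence $\mu$ and $k$ are continuously differentiable in $n$ up to $n=0$. It follows that $F'=2b/(qr^2)$, $r'=prq$ and $\rho'=q\rho$ are $C^1$ up to the horizon. With $\bar t=t+\int dx/F$ and $v>0$, we also have
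\begin{equation}
\tau=\bar t-\int\frac{r^2q^2K}{1+v}\,dx\,.
\end{equation}
Thus the metric and the functions $\xi^\mu$ are $C^2$ in ingoing coordinates, and the connection is continuous.

\underline{Reality of the connection}: In both cases, it remains to show that $Y=u/\alpha$ is positive outside the horizon, so that $v=\sqrt Y$ is real and smooth. Equation (\ref{dynu}) gives
\begin{equation}
n\dot Y=2Y(1-2b)-\Sigma\,,\qquad \Sigma=2(1-n)(1+n-2a)+\frac j\alpha\,n\mu\,.
\end{equation}
Let $j/\alpha>0$. On a short initial arc of the orbit, $n$ is close to $0$ and $a$ is close to $1/4$, so $\Sigma>0$. On the rest of the orbit, $n$ is bounded below, and the first term of $\Sigma$ is $O(\mu)$ by (\ref{decay}). These bounds are uniform for small $\alpha,j$. Hence there is a constant $N_0$ such that $\Sigma>0$ everywhere if $j/\alpha\geq N_0$. This inequality is assumed in (b), and it follows from (\ref{jalpha}) in (a).

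Consequently $\dot Y<0$ at any zero of $Y$, and $Y$ would stay negative beyond such a zero. However, $Y=1$ at the horizon and $Y/\mu\to j/(3\alpha)>0$ at infinity. Therefore $Y>0$ throughout.

Finally, (\ref{decay}) gives $p=1+O(\mu)$ and $\dot\mu/\mu=-1+O(\mu)$, so $rq$ and $r/\rho$ have finite positive limits. We set both limits to one by choosing the free factors in $r$ and $\rho$. Then $F-1$, $K-1$ and $r/\rho-1$ are $O(r^{-1})$ and $v=O(r^{-1/2})$, with the same bounds for their derivatives with respect to $\ln\rho$. By (\ref{cg}), the non-metricity is $O(r^{-3/2})$. This completes the proof of (a) and (b).

\subsubsection{Solution V (in Type 2 Newer GR)}

At an asymptotically flat end, $r'$ has a finite non-zero limit. The last equation of (\ref{type2}) then shows that $\int r\phi'^2dx$ converges. The Cauchy--Schwarz inequality gives $\phi=O(\sqrt{\ln|x|})$, and so
\begin{equation}\label{growth}
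r^2e^{-\phi}\geq|x|^{3/2}
\end{equation}
for large $|x|$. If $\Lambda\neq0$, the second equation of (\ref{type2}) would force $|\phi'|\to\infty$, which is a contradiction. Hence $\Lambda=0$, and the asymptotically flat solutions are those of GR with a massless scalar field \cite{Fisher,JNW,Ellis,Bronnikov}. The function $\rho$ follows from the first equation of (\ref{type2}), while the field equations leave $T$ free.

\subsection{Possibility of traversable wormhole}
\label{sub:worm}

By a traversable wormhole we mean a solution with a smooth metric and connection for all real $x$, with $F>0$ and two asymptotically flat ends.

\subsubsection{Type 1 theory}

We will show that \emph{the static branch contains a traversable wormhole if and only if $\alpha<1/4$}. In the notation of \cite{HK}, this is the range $V>0$, with the STEGR value $V=1/2$ excluded.

Since $S'=\sqrt F\,r'+M/S$, a wormhole has $S'\to\pm1$ as $x\to\pm\infty$. Then $S'$ has a zero, so $C\neq0$ and $w$ has a fixed sign. This sign is positive, as we see from the end $x\to-\infty$. At the other end $w=\cosh\chi-1+o(1)$, while (\ref{sb}) gives $w(1-e^{-2\chi})\to0$. It follows that $\chi\to0$ and $w\to0$. Equation (\ref{curve}) now yields
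\begin{equation}\label{wend}
2w\,[1+o(1)]=(1-4\alpha)\sinh^2\chi\,,
\end{equation}
so $\alpha<1/4$ is necessary.

For the converse, we take $M=0$ and $F=1$, so that $S=r$. We define
\begin{equation}
\nu=\operatorname{sgn}(\alpha)\sqrt{1-4\alpha}\,,\qquad h(\eta)=4\alpha+\nu\cosh\eta\,,\qquad\eta\in\mathbb R\,.
\end{equation}
For $\alpha>0$ we have $0<\nu<1$ and $h\geq1+\nu(1-\nu)>1$. For $\alpha<0$ we have $\nu<-1$ and $h<-1$. In both cases, (\ref{curve}) is solved by
\begin{equation}
\coth\chi=h\,,\qquad w=\nu e^{-\eta}\sinh\chi\,.
\end{equation}
With $C=8\nu r_*$ and $r_*>0$, equation (\ref{quad}) gives
\begin{equation}\label{rworm}
r^2=r_*^2\,e^{2\eta}(h+1)^3(h-1)\,,\qquad r'=(4\alpha+\nu\sinh\eta)\sinh\chi\,.
\end{equation}
Using $\nu^2=1-4\alpha$, we find the factorization
\begin{equation}
\frac{d\ln r}{d\eta}=1+\frac{\nu(2h-1)\sinh\eta}{h^2-1}=\frac{\nu\,(4\alpha+\nu\sinh\eta)(2\cosh\eta+\sinh\eta-\nu)}{h^2-1}\,.
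\end{equation}
The zero of $r'$ thus cancels in $dx=dr/r'$, and the solution is
\begin{equation}\label{worm}
ds^2=-dt^2+r^2\left[\frac{\nu^2(2\cosh\eta+\sinh\eta-\nu)^2}{h^2-1}\,d\eta^2+d\Omega^2\right],\qquad
\frac{d\ln\rho}{d\eta}=\frac{2\cosh\eta+\sinh\eta-\nu}{\cosh\eta-\nu}\,.
\end{equation}
Since $2\cosh\eta+\sinh\eta\geq\sqrt3$ and $\nu<1$, both the metric and the connection are analytic for all $\eta$. The function $r'$ has a single, simple zero at $\sinh\eta=-4\alpha/\nu$, where (\ref{sd}) holds by continuity. This is the throat, and the flaring out condition $r''>0$ is satisfied there.

As $\eta\to\pm\infty$, we have $x\to\pm\infty$, $r'\to\pm1$ and $\chi\to0$. The non-metricity is built from $(\ln(r/\rho))'$, $\chi'$ and $\sinh\chi/r$, which are all $O(1/r)$. Both ends are therefore asymptotically flat.

\subsubsection{Type 2 theory}

By (\ref{type2}) and (\ref{growth}), an asymptotically flat end at $x\to-\infty$ would give $\rho^3\to-\infty$. This contradicts $\rho>0$, so \emph{the Type 2 theory has no traversable wormhole}. The Ellis--Bronnikov metric \cite{Ellis,Bronnikov} does solve the scalar field equations for $\beta>0$, but it cannot be given a compatible invariant connection that is smooth everywhere.

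\subsection{Asymptotic flatness and Komar mass}
\label{sub:mass}

At an end with $F\to1$, the Komar mass $\mathcal M$ and the ADM mass are read off from
\begin{equation}
F=1-\frac{2\mathcal M}{r}+o(r^{-1})\,,\qquad Fr'^2=1-\frac{2M_{\rm ADM}}{r}+o(r^{-1})\,.
\end{equation}

\subsubsection{Solutions I--III}

At an end $x\to+\infty$ we have $\mathcal M=M$. Solutions I and II also have $M_{\rm ADM}=M$. For Solution III, (\ref{wend}) holds at any such end and requires $\alpha\neq1/4$. Together with (\ref{sb}) and (\ref{sc}), it gives
\begin{equation}
Fr'^2=1+4\alpha\left|\frac{C}{4(1-4\alpha)r}\right|^{2/3}+o(r^{-2/3})\,.
\end{equation}
The ADM mass of this end diverges, although the Komar mass is finite. Hence, for $\alpha\neq1/4$, Solutions I and II are the only solutions of the static branch with finite ADM mass at $x\to+\infty$. In particular, every wormhole on this branch has one slowly decaying end. The other end of (\ref{worm}) has the usual fall-off, with $M_{\rm ADM}=\alpha C/2=4\alpha\nu r_*>0$ by (\ref{sc}).

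\subsubsection{Solution IV}

Equations (\ref{alg}) and (\ref{decay}) give $b=(1+2j/3)\mu+O(\mu^2)$ and $Fr'^2=np^2=1-2(1+j)\mu+O(\mu^2)$. Since $r\mu\to M$, we obtain the exact values
\begin{equation}\label{masses}
\mathcal M=M\left(1+\tfrac23j\right),\qquad M_{\rm ADM}=M(1+j)\,.
\end{equation}
Both are finite and positive. They differ because $j\neq0$, so none of these black holes has the Schwarzschild metric, and different values of $j$ give different geometries. This is compatible with the post-Newtonian result of \cite{FH}, because the component $v\sim r^{-1/2}$ of (\ref{cg}) lies outside the post-Newtonian ordering.

\subsection{Horizons}
\label{sub:hor}

At a regular horizon, the parallel one-forms $d\xi^\mu$ extend to a coframe. By (\ref{defs}) and (\ref{cg}), $q$ and $K$ are then finite and $v^2\to1$.

\subsubsection{Type 1 theory}

The static branch has $v=0$ and thus no regular horizon. In particular, the connection of Solution I is singular at the Schwarzschild radius. A singularity of this kind was noticed for a particular connection in \cite{AS}.

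In fact, \emph{for no $\alpha\neq0$ is the Schwarzschild metric an asymptotically flat solution with a regular horizon}. Suppose that it is, and take $r=x$ and $F=1-1/r$. Near the horizon the solution is tilted, and (\ref{tc}) becomes the linear equation
\begin{equation}
r(r-1)(\rho^2)''+2(\rho^2)'-2\rho^2=0\,.
\end{equation}
Its exponents at $r=1$ are $0$ and $-1$, so regularity forces $\rho^2\propto\sigma$. By (\ref{ta}), $v^2/q$ is constant. This gives $v^2=2q$ and $K=1/(\sigma q^2)$. Equation (\ref{tb}) now requires $n+K(1-2n)=Cq$. Both sides are rational in $r$, so the equality must hold for all $r$. At $r=1$ it gives $C=8/3$, whereas $r\to\infty$ gives $C=2$. This is a contradiction.

The deviation of Solution IV from the Schwarzschild metric is therefore unavoidable. We compute it in case (a) to first order in $j$, where $\alpha=O(j^2)$ can be dropped. In units $2M=1$, linearizing (\ref{dynk}) on the reference orbit gives
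\begin{equation}
Pk'=\frac j2+k\left(1+4Pq-\frac{2P}{r}\right).
\end{equation}
The homogeneous solution $F\sigma^2/r^2$ grows at infinity and is excluded by (\ref{U}). The remaining solution is $k=-j\sigma/(6r^3)$. Equation (\ref{ta}) and $\mathcal E_F=0$ then give, to this order,
\begin{align}
r^2F'&=1-4Pqk=1+\frac{j(2r+1)(r-1)}{3r^2}\,,\\
r''&=r\left[k(q'-2q^2)+2k'q+\frac{4kq}{r}\right]=\frac{j(r+1)}{6r^3}\,.
\end{align}
We integrate with $F,r'\to1$, use $r$ as the coordinate and restore the mass by (\ref{masses}). The result is
\begin{equation}\label{bh}
ds^2=-F\,dt^2+\frac{dr^2}{Fr'^2}+r^2d\Omega^2\,,
\end{equation}
with
\begin{equation}\label{bhfun}
F=1-\frac{2\mathcal M}{r}+\delta\left(\frac{\mathcal M^2}{r^2}+\frac{2\mathcal M^3}{r^3}\right)+O(\alpha)\,,\qquad
r'=1-\delta\left(\frac{\mathcal M}{r}+\frac{\mathcal M^2}{r^2}\right)+O(\alpha)\,,\qquad
\delta=\sqrt{\frac{20\alpha}{27}}\,.
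\end{equation}
Up to terms of order $\alpha$, the horizon radius is $r_h=(2-\delta)\mathcal M$ and the surface gravity is $(1-\delta)/(4\mathcal M)$. The correction is of order $\sqrt\alpha$, so an expansion in integer powers of the coupling would miss this solution.

\subsubsection{Type 2 theory}

Since $\Lambda=0$, the product $P\phi'$ is constant. At a regular horizon $P=0$ and $\phi'$ is finite, so $\phi$ is constant everywhere. Hence \emph{the only asymptotically flat black hole with a regular horizon has the Schwarzschild metric}. A regular connection for it is given, for example, by $\rho=r$ and $v=\sqrt{2M/r}$.

\subsection{Singularities}
\label{sub:sing}

The wormhole (\ref{worm}) has no singularity. It is geodesically complete, being the product of the time axis with a complete Riemannian manifold. Solution II with $\alpha>0$ has the naked singularity of the Fisher metric at $x=|x_0|$.

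Solution IV is regular on and outside the horizon. In case (a), the power series of appendix \ref{app:hor} also describes part of the interior. There $k=-j/2+O(j^2,jn)$, so $v^2=1-nk/\alpha$ has a simple zero at $n=-3j/10+O(j^2)$. On this spacelike surface $v'$ diverges, and with it the non-metricity, while the Levi-Civita curvature stays finite. The black hole thus hides a singularity of the connection at $r_h-r=O(\sqrt\alpha\,\mathcal M)$.

\subsection{Light deflection}
\label{sub:light}

For Solution IV, the deflection angle of a light ray with a large impact parameter $\ell$ is determined by the two masses (\ref{masses}),
\begin{equation}
\Delta\varphi=\frac{2(\mathcal M+M_{\rm ADM})}{\ell}+O(\ell^{-2})=\frac{4\mathcal M}{\ell}\left(1+\frac{j}{6+4j}\right)+O(\ell^{-2})\,.
\end{equation}
At equal Komar mass, the deflection is stronger than in GR in case (a) and weaker in case (b).

The photon sphere lies at the maximum of $F/r^2$, and the shadow radius is the value of $r/\sqrt F$ there. In case (a), equation (\ref{bhfun}) gives
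\begin{equation}
r_{\rm ph}=\left(3-\frac{11}{9}\delta+O(\alpha)\right)\mathcal M\,,\qquad
\ell_{\rm sh}=3\sqrt3\left(1-\frac{5}{18}\delta+O(\alpha)\right)\mathcal M\,.
\end{equation}

\section{Conclusions}
\label{sec:concl}

We have answered the question raised in \cite{HK} of whether Type 1 and Type 2 Newer GR admit spherical black holes and wormholes in vacuum. The essential step was to use connections for which time translations act as translations of the coincident gauge. These are the only ones with decaying non-metricity.

In the Type 1 theory, we solved the static branch for every coupling. It contains traversable wormholes exactly for $\alpha<1/4$, $\alpha\neq0$. The Schwarzschild metric is always an exterior solution, but it never has a regular horizon. Black holes with a regular horizon nevertheless exist for all small couplings of either sign. For $\alpha>0$, analyticity ties their charge $C$ to their mass and leads to deviations from GR of order $\sqrt\alpha$, although the static stars of GR remain exact solutions. The Type 2 theory has no wormholes, and its regular black holes have the Schwarzschild metric.

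Several problems remain. We have not solved the tilted branch in general, and our existence proof gives no explicit bound on $|\alpha|$. For $\alpha<0$ we have established only finite differentiability at the horizon. We have also not studied stability, which deserves attention because the Type 1 theory is expected to be strongly coupled around Minkowski spacetime \cite{BM}. It would be interesting to learn whether the collapse of a star, which starts from $C=0$, can produce one of the black holes found here.

\appendix

\section{Reduced Lagrangian in Type 1 Newer GR}
\label{app:L}

In terms of the inverse metric,
\begin{equation}
W=g_{\mu\nu}\left(\nabla_\lambda g^{\lambda\mu}\,\nabla_\omega g^{\omega\nu}-\nabla_\lambda g^{\omega\mu}\,\nabla_\omega g^{\lambda\nu}\right).
\end{equation}
Let $A,B$ label the directions $\tau,\rho$. Let $I,J$ label a frame tangent to the spheres that is orthonormal in the Euclidean metric of the $\xi^i$. With $s=\rho^2/r^2$, the metric (\ref{cg}) has
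\begin{equation}
g^{IJ}=s\,\delta^{IJ}\,,\qquad g^{\rho\rho}=ns\,,\qquad g^{\rho\tau}=vq\rho\,,\qquad g_{\rho\rho}=\frac Ks\,,\qquad g_{\rho\tau}=\frac{v}{q\rho}\,.
\end{equation}
The non-zero derivatives are
\begin{equation}
\nabla_\rho g^{AB}=\partial_\rho g^{AB}\,,\qquad\nabla_\rho g^{IJ}=\delta^{IJ}\partial_\rho s\,,\qquad\nabla_Ig^{JA}=\delta_I^Jz^A\,,\qquad z^A=\frac{g^{\rho A}-s\,\delta^A_\rho}{\rho}\,.
\end{equation}
The terms quadratic in $\partial_\rho$ cancel, and we are left with
\begin{equation}
W=4g_{AB}z^A\partial_\rho g^{\rho B}+2g_{AB}z^Az^B-4z^\rho\partial_\rho\ln s\,.
\end{equation}
Using $\partial_\rho=(q\rho)^{-1}\partial_x$, $s'/s=2q-2r'/r$ and $v^2=1-nK$, we obtain
\begin{align}
\tfrac12r^2W&=\frac2q\left[(1-K)n'-vv'+v^2\left(q-\frac{2r'}{r}-\frac{q'}{q}\right)\right]+n+K-2\nonumber\\
&=P(2q'+q^2)-\frac{4r'}{rq}-K\mathcal D+\left(\frac{2n-v^2+3}{q}\right)'.
\end{align}
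The volume element is $r^2\sin\vartheta\,d\tau\,dx\,d\vartheta\,d\varphi$, and $\frac12r^2\mathring R\simeq1+Fr'^2+rr'F'$. This gives (\ref{L}).

\section{Analytic solutions at the horizon}
\label{app:hor}

We substitute $\mu=\mu_0+n\hat\mu$ and $k=k_0+n\hat k$, with the values (\ref{hv}). Equation (\ref{alg}) gives $b=\frac14+n\hat b+O(n^2)$ and $p=p_0+n\hat p+O(n^2)$, where
\begin{equation}
\hat b=\hat\mu-2k_0\,,\qquad\hat p=2\left(\alpha+\hat k-2k_0-j\hat\mu-p_0^2-2\hat bp_0\right).
\end{equation}
The right-hand sides of the last two equations of (\ref{dyn}) are now divisible by $n$. Since $\dot n=\frac12+O(n)$, the system becomes
\begin{subequations}\label{bb}
\begin{align}
n\frac{d\hat\mu}{dn}&=-(3-16\alpha)\hat\mu-4\mu_0(1-4k_0)+O(n)\,,\\
n\frac{d\hat k}{dn}&=\Phi+O(n)\,,\qquad\Phi=2j\hat\mu+4k_0(\hat b+2-p_0)+4\alpha(2\hat b+2p_0-2\hat p-1)\,,
\end{align}
\end{subequations}
with right-hand sides analytic in all variables. For an analytic solution, both must vanish at $n=0$. The first condition fixes
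\begin{equation}
\hat\mu(0)=\mu_1\equiv-\frac{4\mu_0(1-4k_0)}{3-16\alpha}\,.
\end{equation}
The second is $\Phi=0$, evaluated at $\hat\mu=\mu_1$ and $\hat k=\kappa$.

For $\alpha=0$ we have $k_0=-j/2$, $p_0=2-3j/2$ and $\hat b=\mu_1+j$. Therefore
\begin{equation}
\Phi\big|_{\alpha=0}=2j\mu_1-2j\left(\mu_1+\tfrac52j\right)=-5j^2\,.
\end{equation}
At $\alpha=j=\kappa=0$ we have $\hat b=-1/3$, $p_0=2$, $\hat p=-16/3$ and $\partial k_0/\partial\alpha=14$, so
\begin{equation}
\frac{\partial\Phi}{\partial\alpha}=-\frac{56}{3}+52=\frac{100}{3}\,.
\end{equation}
These two results give (\ref{res}).

It remains to prove convergence, for which we use the classical argument for equations of Briot--Bouquet type. We set $\alpha=\alpha(j,\kappa)$ and $y=(\hat\mu-\mu_1,\hat k-\kappa)$. Then (\ref{bb}) takes the form
\begin{equation}
\left(n\frac{d}{dn}-\mathsf J\right)y=\mathcal R(n,y;j,\kappa)\,,\qquad\mathsf J=\operatorname{diag}(-3,0)\,.
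\end{equation}
Here $\mathcal R$ is analytic, $\mathcal R(0,0;j,\kappa)=0$, and $\partial\mathcal R/\partial y$ vanishes when all arguments are zero. Consider the Banach algebra of series $\sum_{i\geq1}y_in^i$ with the norm $\sum|y_i|n_*^i$. On pairs of such series, $n\,d/dn-\mathsf J$ has an inverse of norm at most one. For small $n_*$, $j$ and $\kappa$, the map $y\mapsto(n\,d/dn-\mathsf J)^{-1}\mathcal R$ is therefore a uniform contraction of a small ball. Its fixed point converges for $|n|<n_*$ and depends analytically on $j$ and $\kappa$. By uniqueness, it is the reference orbit when $j=\kappa=0$.

\end{document}
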